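# Joinings, mixing and spectrum of generic extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the joinings of a generic extension $R$ of an arbitrary ergodic automorphism $S$ of zero entropy. They are generated by joinings of the base and by powers of $R$. Consequently $R$ is not isomorphic to $R^{-1}$, and its centralizer is the closure of its powers. Over a mildly mixing or prime base, $R$ has no new proper factors. Over any ergodic base, every mixing sequence of every order lifts to the generic extension, and there are no intermediate factors. Finally, Lebesgue spectrum does not always lift. These results answer several questions of Ryzhikov.

## 1. Introduction

Let $S$ be an ergodic automorphism of a nonatomic standard probability space $(X,\mu)$. Let $(Y,\nu)$ be $[0,1)$ with Lebesgue measure, and put $(Z,m)=(X\times Y,\mu\otimes\nu)$. The skew products $R(x,y)=(Sx,R_xy)$, with $R_x\in\mathrm{Aut}(\nu)$, form a Polish space $\mathrm{Ext}(S)$ in the weak topology. A property is *generic* if it holds on a comeager subset of $\mathrm{Ext}(S)$. We write $\mathcal X$ for the base $\sigma$-algebra in $Z$, and $E$ for conditional expectation onto it.

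### Known results

A generic extension is relatively weakly mixing (Glasner–Weiss [6]). It preserves entropy and the Bernoulli, loosely Bernoulli and K properties, and over a K-automorphism it is relatively mixing (Glasner–Thouvenot–Weiss [5]). It is isomorphic to $S$ exactly when $h(S)>0$ (Austin–Glasner–Thouvenot–Weiss [2]). So questions about isomorphism invariants of $R$ reduce to the case of zero entropy.

Ryzhikov [14] proved that generic extensions preserve singular spectrum, partial rigidity, mild mixing and mixing. He also proved that the generic extension of a *rigid* automorphism is not isomorphic to its inverse. In [15] he showed that triviality of pairwise independent self-joinings is preserved. He asked the following questions.

1. Is there an $S$ of zero entropy whose generic extension is isomorphic to its inverse? [14, §5]
2. Do generic extensions of zero entropy systems inherit roots? [15, §1]
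3. If $S$ is prime, is $\mathcal X$ the only nontrivial proper factor of its generic extension? [15, §1]
4. Does a generic extension have intermediate factors? [14, §1]
5. Are Lebesgue spectrum and multiple mixing preserved? [14, §§1, 7], [16, Problem 5]

The recent preprint [10] states that mixing implies mixing of all orders. Combined with [14], this settles the second half of Question 5. We do not use [10].

### New results

Fix nonzero integers $a=(a_1,\dots,a_k)$, and let $\mathcal J_a(R)$ be the set of joinings of $R^{a_1},\dots,R^{a_k}$.

A *pattern* $p$ consists of a partition of $\{1,\dots,k\}$ into classes on which $a_i$ is constant, together with integers $d_1,\dots,d_k$. We write $i^*$ for the least element of the class of $i$, and $I$ for the set of these least elements. We require $d_i=0$ for $i\in I$.

Given a joining $\theta$ of $(S^{a_i})_{i\in I}$, let $\lambda^R_{p,\theta}\in\mathcal J_a(R)$ be the image of $\theta\otimes\nu^I$ under
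$$(z_i)_{i\in I}\mapsto (R^{d_i}z_{i^*})_{i\le k}.$$
We call these joinings *standard*. Every extension has them. For $a=(1,1)$ they are the graphs of the powers $R^n$ and the lifts $\theta\otimes\nu^2$ of self-joinings of $S$.

A sequence $n(j)\in\mathbb Z^k$ is *mixing for $S$* if
$$\int\prod_i f_i\circ S^{n_i(j)}\,d\mu\to\prod_i\int f_i\,d\mu\qquad\text{for all } f_i\in L^\infty(\mu).$$
We call $S$ *$k$-fold mixing* if this holds whenever $|n_i(j)-n_{i'}(j)|\to\infty$ for all $i\ne i'$. Thus $2$-fold mixing is ordinary mixing.

**Theorem A.** *Let $h(S)=0$. For generic $R\in\mathrm{Ext}(S)$ and every $a$ such that all $S^{a_i}$ are ergodic, $\mathcal J_a(R)$ is the closed convex hull of the standard joinings. Every ergodic joining in $\mathcal J_a(R)$ is a limit of standard ones. If $S$ is $k$-fold mixing, every ergodic joining in $\mathcal J_a(R)$ is standard.*

The entropy hypothesis is necessary: the conclusion fails for every $S$ of positive entropy (Section 6).

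**Corollary B.** *Let $h(S)=0$. A generic $R\in\mathrm{Ext}(S)$ has the following properties.*

*(a) If $r\ne s$ and $S^r,S^s$ are ergodic, every joining of $R^r$ and $R^s$ has the form $\theta\otimes\nu^2$. In particular, $R^{-1}$ is not isomorphic to $R$, or even to a factor of $R$.*

*(b) The centralizer of $R$ is the closure of its powers. If $S$ is not rigid, the centralizer is $\{R^n:n\in\mathbb Z\}$, so $R$ has no roots.*

*(c) Every proper factor of $R$ is rigid or contained in $\mathcal X$. If $S$ is mildly mixing or prime, every proper factor of $R$ is contained in $\mathcal X$.*

This answers Questions 1 and 2 negatively; for Question 2, take the time-one map of a horocycle flow. It answers Question 3 positively, since prime systems have zero entropy by Sinai's factor theorem.

**Theorem C.** *Let $S$ have arbitrary entropy. A generic $R\in\mathrm{Ext}(S)$ has the following properties.*

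*(i) For every $k$, every sequence $n(j)\in\mathbb Z^k$ that is mixing for $S$ is mixing for $R$. Along it, $R$ is also relatively mixing: for all $F_i\in L^\infty(m)$,*
$$\Big\|E\Big(\prod_iF_i\circ R^{n_i(j)}\Big)-\prod_i(EF_i)\circ S^{n_i(j)}\Big\|_2\to0.\tag{1}$$

*(ii) No factor lies strictly between $\mathcal X$ and the full $\sigma$-algebra.*

Part (ii) answers Question 4. Part (i) goes beyond the combination of [14] and [10]. One comeager set serves all sequences, $S$ need not be mixing, and the conclusion holds relative to the base. In general, relative mixing does not imply relative multiple mixing [13].

**Theorem D.** *There is an automorphism $S$ with countable Lebesgue spectrum whose generic extension has purely singular spectrum on $L^2(Z)\ominus L^2(X)$.*

So the first half of Question 5 has a negative answer.

### Antecedents of the methods

Theorem A is a relative analogue of Rudolph's minimal self-joinings [12] and of King's closure theorems [8]. The category method for joinings goes back to del Junco [7]. The use of random words to separate orbits goes back to Ornstein's mixing rank-one construction. Here we attach an independent random fibre word to each name of the base. In zero entropy there are so few names that one large deviation estimate controls all joinings at once.

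For Theorem D we use the classical pairwise independence of the variables $u+nv$ on the circle. Pairwise independent processes of zero entropy were constructed in [4], and approximation by twist maps is used to produce Lebesgue spectrum in [11].

## 2. Preliminaries

A *coupling* is a probability measure on $Z^k$ with all marginals equal to $m$. Let $\mathcal T$ be the real linear span of the products $F_1\otimes\dots\otimes F_k$ of bounded Borel functions. With the topology of convergence on $\mathcal T$, the couplings form a compact metrizable convex set. The same conventions apply on $X^k$.

Put $\|F\|_*=\sup_\lambda\lambda(|F|)$, the supremum being over all couplings. If $|F_i|,|F_i'|\le1$, then
$$\Big\|\bigotimes F_i-\bigotimes F_i'\Big\|_*\le\sum\|F_i-F_i'\|_1.\tag{2}$$
Hence $\mathcal T$ is separable for $\|\cdot\|_*$. Also, $R\mapsto F\circ(R^{n_1}\times\dots\times R^{n_k})$ is continuous for this seminorm. It follows that $\{(R,\lambda):\lambda\in\mathcal J_a(R)\}$ is closed. We obtain two facts for each $F\in\mathcal T$.

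* The function $R\mapsto\max\{\lambda(F):\lambda\in\mathcal J_a(R)\}$ is upper semicontinuous, by compactness. This remains true if we prescribe the projection of $\lambda$ to $X^k$.
* Each function $R\mapsto\lambda^R_{p,\theta}(F)$ is continuous.

We regard finite partitions as finite-valued functions. Below, $\alpha$ is a finite partition of $X$, $\beta$ is a partition of $Y$ into equal dyadic intervals, and $\zeta=(\alpha,\beta)$. A function is *$\zeta$-simple* if it has the form $\Phi(\zeta(z_1),\dots,\zeta(z_k))$. Taking conditional expectations and using (2), we see that every $F\in\mathcal T$ with $|F|\le1$ is a $\|\cdot\|_*$-limit of simple functions bounded by $1$.

Let $R_0=S\times\mathrm{Id}$. The sets
$$\mathcal N(\beta,\delta)=\{R:m(\beta\circ R\ne\beta)<\delta\}$$
form a neighbourhood base at $R_0$. Let $\mathcal G$ be the group of automorphisms $J(x,y)=(x,J_xy)$.

We use Rokhlin's lemma in its strong form: the base of the tower can be chosen independent of a given finite partition. The next lemma is standard; compare [6], [14].

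**Lemma 1.** *Suppose a family of open subsets of $\mathrm{Ext}(S)$ is invariant under conjugation by $\mathcal G$, and each member has $R_0$ in its closure. Then each member is dense.*

*Proof.* The closure of each member contains all the conjugates $JR_0J^{-1}$, so it suffices to show that these are dense. Given $R$, take a Rokhlin tower with base $B$ and height $N$. Put $J_{S^nx}=R_{S^{n-1}x}\cdots R_x$ for $x\in B$ and $0\le n<N$, and $J_x=\mathrm{Id}$ off the tower. Then $JR_0J^{-1}=R$ over every level except possibly the top one. ∎

We write $A_\ell$ for the ergodic average over the times $0\le n<\ell$ under the relevant product transformation.

**Lemma 2.** *Let $T_1,\dots,T_r$ be ergodic automorphisms of $X$, and let $\mathcal J$ be their set of joinings. Let $G:X^r\to[-1,1]$ be measurable with respect to a product of finite partitions, and put $b=\max_{\theta\in\mathcal J}\theta(G)$. Then*
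$$\sup_{\theta\in\mathcal J}\int(A_\ell G-b)_+\,d\theta\to0\qquad(\ell\to\infty).$$

*Proof.* Denote the integral by $\varphi_\ell(\theta)$. It is continuous in $\theta$. Conditioning $\theta$ on an invariant set of positive measure gives a joining, because the $T_i$ are ergodic. Therefore $\lim A_\ell G\le b$ almost everywhere, and $\varphi_\ell(\theta)\to0$.

Given $\varepsilon>0$, compactness yields $\ell_0$ such that each $\theta$ satisfies $\varphi_t(\theta)<\varepsilon$ for some $t\le\ell_0$. Cutting $[0,\ell)$ into blocks of length $t$ gives $\varphi_\ell(\theta)\le\varepsilon+2\ell_0/\ell$. ∎

## 3. Random extensions

Fix $a$, $\zeta=(\alpha,\beta)$, an integer $L\ge1$, a number $\varepsilon\in(0,1)$, and a function
$$F=\Phi(\zeta(z_1),\dots,\zeta(z_k)),\qquad|\Phi|\le1.$$
All asymptotics in this section refer to $N\to\infty$ with these data fixed.

### Columns

Take Rokhlin towers for $S$ of height $N$ and measure $1-o(1)$. Split the base into sets $C$ according to the name $(\alpha(S^nx))_{0\le n<N}$.

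If $h(S)=0$, we arrange that there are only $e^{o(N)}$ sets $C$. Indeed, by the Shannon–McMillan–Breiman theorem, $e^{o(N)}$ names cover a set of measure $1-o(1)$. Choose the base independent of this set, and intersect it with this set.

Split $Y$ into $N$ equal intervals $Q$. A *column* is a pair $\gamma=(C,Q)$. Its *cell* at height $h\in[0,N)$ is $S^hC\times Q$.

### Labels

Let $t_n,w_n$ $(n\in\mathbb Z)$ be independent, with $t_n$ uniform on $[0,1]$ and $w_n$ uniform on the set of values of $\beta$. Put $V_h=w_n$, where $n$ maximizes $t_n$ over $[h,h+L)$.

The process $(V_h)$ is stationary. Each $V_h$ is uniform and depends only on the pairs $(t_n,w_n)$ with $n\in[h,h+L)$. Moreover $V_h=V_{h+1}$ unless the maximum of $t_n$ over $[h,h+L]$ occurs at an endpoint. Hence
$$\mathbb P(V_h\ne V_{h+1})\le 2/(L+1).$$

Take an independent copy $(V_h^\gamma)$ of this process for each column. Define $V$ on $Z$ to be $V^\gamma_h$ on the cell $(\gamma,h)$, and $\beta$ off the tower. Put
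$$F_V=\Phi\big((\alpha,V)(z_1),\dots,(\alpha,V)(z_k)\big).$$

For $x$ in the tower, $V(x,\cdot)$ takes independent uniform values on the $N$ intervals. The expected total variation distance of its distribution from the uniform one is therefore $O(N^{-1/2})$. Changing $V(x,\cdot)$ on a set whose measure is this distance makes it uniformly distributed, and hence of the form $\beta\circ J_x$. Only finitely many functions $V(x,\cdot)$ occur, so $J_x$ can be chosen measurably.

We obtain a random $J\in\mathcal G$ such that
$$\rho:=m(\beta\circ J\ne V)\quad\text{satisfies}\quad\mathbb E\rho\to0.$$

Let $R=JR_0J^{-1}$. Then
$$m(\beta\circ R\ne\beta)\le m(V\circ R_0\ne V)+2\rho.$$
The right side has expectation at most $2/(L+1)+o(1)$. By Markov's inequality, for large $N$,
$$\mathbb P\big(R\in\mathcal N(\beta,4/L)\big)\ge1/2.\tag{3}$$

Let $J_*$ denote push-forward by $J\times\dots\times J$. It maps $\mathcal J_a(R_0)$ onto $\mathcal J_a(R)$, preserves projections to $X^k$, and takes $\lambda^{R_0}_{p,\theta}$ to $\lambda^R_{p,\theta}$. For every coupling $\lambda$,
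$$|(J_*\lambda)(F)-\lambda(F_V)|\le2k\rho.\tag{4}$$
So it suffices to study $F_V$ under joinings of powers of $R_0$.

### Averages along orbits

Put $\bar a=\max|a_i|$ and $\ell=\lfloor\varepsilon N/(3k\bar a)\rfloor$. Call $z\in Z^k$ *interior* if each $z_i=(x_i,y_i)$ lies in a cell $(\gamma_i,h_i)$ with
$$\bar a\ell+kL\le h_i<N-\bar a\ell-kL.$$
This condition depends only on $(x_1,\dots,x_k)$. For large $N$, every coupling gives the non-interior points measure less than $\varepsilon$.

For interior $z$, call two indices $i\ne j$ *linked* if $a_i=a_j$, $\gamma_i=\gamma_j$ and $|h_i-h_j|<L$. Say that $z$ has *type* $p$ if

* $\gamma_i=\gamma_{i^*}$ and $h_i=h_{i^*}+d_i$ for all $i$, and
* indices in different classes of $p$ are not linked.

Call $p$ *short* if all $|d_i|\le kL$. There are finitely many short patterns. Every interior point has a short type: take as classes the connected components of the linking relation.

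For a pattern $p$, define a function on $X^I$ by
$$G_p(x_I)=\mathbb E\,\Phi\Big(\big(\alpha(S^{d_i}x_{i^*}),\,V^{(i^*)}_{d_i}\big)_{i\le k}\Big),$$
where $V^{(s)}$, $s\in I$, are independent copies of the label process. This function does not depend on $N$.

We form $A_\ell F_V$ using $\prod_{i\le k}R_0^{a_i}$, and $A_\ell G_p$ using $\prod_{i\in I}S^{a_i}$.

**Lemma 3.** *There is $c>0$ with the following property. For all large $N$, and every interior $z$ of short type $p$, the inequality*
$$|A_\ell F_V(z)-A_\ell G_p(x_I)|\le\varepsilon\tag{5}$$
*fails with probability at most $2e^{-cN}$. Both averages depend on $z$ only through the cells containing $z_1,\dots,z_k$.*

*Proof.* For $0\le n<\ell$, both $R_0^{a_in}z_i$ and $R_0^{a_in+d_i}z_{i^*}$ lie in the cell $(\gamma_i,h_i+a_in)$. This proves the last assertion. It also shows that the $\alpha$-arguments in the two averages agree.

Call $n$ exceptional if $|(h_i+a_in)-(h_j+a_jn)|<L$ for some $i,j$ with $a_i\ne a_j$. There are at most $k^2L$ exceptional times.

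At any other time, the labels $V^{\gamma_i}_{h_i+a_in}$ from different classes depend on disjoint sets of the underlying pairs $(t,w)$. Within one class, stationarity shows that they have the joint law of $(V_{d_i})$. Thus the expectation of the $n$-th term of $A_\ell F_V(z)$ equals the $n$-th term of $A_\ell G_p(x_I)$. For large $N$ it follows that
$$|\mathbb EA_\ell F_V(z)-A_\ell G_p(x_I)|\le2k^2L/\ell<\varepsilon/2.$$

We now use McDiarmid's inequality [9]. If changing the $i$-th of finitely many independent variables changes $f$ by at most $c_i$, then
$$\mathbb P(|f-\mathbb Ef|\ge t)\le2\exp\Big(-2t^2\Big/\sum c_i^2\Big).$$
The average $A_\ell F_V(z)$ depends on at most $k\ell L$ independent pairs. Each pair affects at most $kL$ terms, because all $a_i\ne0$. So we may take $c_i=2kL/\ell$, and $\sum c_i^2\le4k^3L^3/\ell$. Taking $t=\varepsilon/2$ proves the lemma. ∎

## 4. Proof of the first two assertions of Theorem A

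There are countably many tuples $a$, so fix one. Define
$$M(R,F)=\max_{\lambda\in\mathcal J_a(R)}\lambda(F),\qquad M_0(R,F)=\sup_{p,\theta}\lambda^R_{p,\theta}(F).$$
By Section 2, the sets
$$O(F,\eta)=\{R:M(R,F)-M_0(R,F)<\eta\},\qquad F\in\mathcal T,\ \eta>0,$$
are open. Conjugation by $\mathcal G$ permutes them. We show that each meets every $\mathcal N(\beta,\delta)$.

Both $M$ and $M_0$ are $1$-Lipschitz in $F$ for $\|\cdot\|_*$. After scaling, approximating and refining $\beta$, we may assume that $F$ is $\zeta$-simple and $|F|\le1$. Apply Section 3 with $4/L<\delta$ and $9\varepsilon<\eta$.

Since $h(S)=0$, there are only $e^{o(N)}$ $k$-tuples of cells. By Lemma 3, with probability $1-o(1)$, inequality (5) holds for *all* interior points and all their short types. By (3), for large $N$ we can fix a realization with this property such that also $R\in\mathcal N(\beta,\delta)$ and $4k\rho<\varepsilon$.

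Let $b_p=\max_\theta\theta(G_p)$, the maximum being over joinings of $(S^{a_i})_{i\in I}$. Let $b$ be the largest $b_p$ over short patterns $p$.

*Upper bound.* Let $\lambda\in\mathcal J_a(R_0)$. At an interior point of short type $p$,
$$A_\ell F_V\le b+\varepsilon+(A_\ell G_p-b_p)_+ .$$
At every point, $A_\ell F_V\le b+2$. By invariance of $\lambda$ and Lemma 2,
$$\lambda(F_V)=\lambda(A_\ell F_V)\le b+3\varepsilon+\sum_{p\ \mathrm{short}}\int(A_\ell G_p-b_p)_+\,d\lambda\le b+4\varepsilon$$
for large $N$, uniformly in $\lambda$.

*Lower bound.* Choose a short $p$ and a joining $\theta$ with $\theta(G_p)=b$, and let $\lambda=\lambda^{R_0}_{p,\theta}$. An interior point of the form $(R_0^{d_i}z_{i^*})_{i\le k}$ has type $p$ provided the $y_i$, $i\in I$, lie in different intervals $Q$. So (5) holds for $p$ outside a set of $\lambda$-measure at most $\varepsilon+k^2/N$. Hence
$$\lambda(F_V)\ge b-\varepsilon-2(\varepsilon+k^2/N)\ge b-4\varepsilon.$$

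By (4), $M(R,F)-M_0(R,F)\le8\varepsilon+4k\rho<\eta$. Lemma 1 now shows that every $O(F,\eta)$ is dense.

Since $\mathcal T$ is separable, a generic $R$ satisfies $M(R,F)=M_0(R,F)$ for all $F\in\mathcal T$. By the Hahn–Banach theorem, $\mathcal J_a(R)$ is the closed convex hull of the standard joinings. Ergodic joinings are extreme points of this compact set. By Milman's converse to the Krein–Milman theorem, they are limits of standard joinings. ∎

The last assertion of Theorem A is proved at the end of the next section.

## 5. Proof of Theorem C

When the joining of the base is fixed, no entropy assumption is needed.

**Proposition 4.** *Let $\theta$ be a $k$-fold self-joining of $S$ with $\theta(x_j=S^nx_i)=0$ for all $i\ne j$ and $n\ne0$. For generic $R$, the following holds. If a $k$-fold self-joining $\lambda$ of $R$ projects to $\theta$ and satisfies $\lambda(z_i=z_j)=0$ for all $i\ne j$, then $\lambda=\theta\otimes\nu^k$.*

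*Proof.* For a finite partition $\xi$ of $Z$, put
$$D_\xi=\{z:\xi(z_i)=\xi(z_j)\text{ for some }i\ne j\}.$$
For $F\in\mathcal T$ with $|F|\le1$, let $O(F,\xi,\eta)$ be the set of $R$ such that
$$\lambda(F)-2\lambda(D_\xi)<(\theta\otimes\nu^k)(F)+\eta$$
for every self-joining $\lambda$ of $R$ projecting to $\theta$. These sets are open, and conjugation by $\mathcal G$ permutes them. We show that each meets every $\mathcal N(\beta,\delta)$.

By approximation and refinement, we may assume that $F$ is $\zeta$-simple and that $\xi$ is a function of $\zeta$. Then $D_\zeta\subset D_\xi$. Choose $L$ and $\varepsilon$ with $4/L<\delta$ and $8\varepsilon<\eta$.

By the hypothesis on $\theta$, we can refine $\alpha$ so that the set
$$\{x:\ x_i\ne x_j\text{ and }\alpha(S^dx_i)=\alpha(x_j)\text{ for some }i\ne j,\ |d|<L\}\tag{6}$$
has $\theta$-measure less than $\varepsilon$.

Apply Section 3 with $a=(1,\dots,1)$. Let $p_0$ be the pattern whose classes are singletons. Then $G_{p_0}=\int F\,d\nu^k$. Call $x\in X^k$ *good* if it is interior, lies outside (6), and (5) holds with $p=p_0$ for every $y$ such that $(x,y)$ has type $p_0$.

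For fixed $x$, the last condition involves at most $N^k$ tuples of cells. It therefore fails with probability at most $2N^ke^{-cN}$. By Fubini's theorem and Markov's inequality, with probability $1-o(1)$ the good points have $\theta$-measure greater than $1-3\varepsilon$. Fix such a realization with $R\in\mathcal N(\beta,\delta)$ and $6k\rho<\varepsilon$.

Suppose $x$ is good and $(x,y)$ does not have type $p_0$. Then some $i,j$ are linked, so $\alpha(S^dx_i)=\alpha(x_j)$ for $d=h_j-h_i$. Since $x$ lies outside (6), we get $x_i=x_j$. Thus $z_i$ and $z_j$ lie in the same cell, and $(x,y)\in D_{(\alpha,V)}$.

Consequently, every self-joining $\lambda$ of $R_0$ over $\theta$ satisfies
$$\lambda(F_V)=\lambda(A_\ell F_V)\le\theta(G_{p_0})+7\varepsilon+2\lambda(D_{(\alpha,V)}).$$
Applying (4) to $F$ and to $1_{D_\zeta}$ gives $R\in O(F,\xi,\eta)$. By Lemma 1, these sets are dense.

Intersect them over a countable dense set of functions $F$, over $\eta=1/n$, and over a refining sequence of partitions $\xi_n$ that separates points. For $R$ in the intersection and $\lambda$ as in the statement, $\lambda(D_{\xi_n})\to0$. Hence $\lambda(F)\le(\theta\otimes\nu^k)(F)$ for all $F\in\mathcal T$. Replacing $F$ by $-F$ gives equality. ∎

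Let $\theta_k$ be the law of $(x_1,x_1,\dots,x_k,x_k)$ under $\mu^k$. Take $R$ satisfying Proposition 4 for $\mu\otimes\mu$ and for every $\theta_k$.

For a factor $\mathcal A$ of $R$, let $\Pi_{\mathcal A}$ be its conditional expectation. Let $\lambda_{\mathcal A}$ be the relatively independent self-joining, defined by
$$\lambda_{\mathcal A}(f\otimes g)=\int\Pi_{\mathcal A}f\cdot\Pi_{\mathcal A}g\,dm.$$
If $\mathcal A$ is independent of $\mathcal X$, then $\lambda_{\mathcal A}$ projects to $\mu\otimes\mu$, and so gives the diagonal measure zero. Hence $\lambda_{\mathcal A}=m\otimes m$. This proves that
$$\text{every factor independent of }\mathcal X\text{ is trivial}.\tag{7}$$
For weakly mixing $S$, this is [14, Theorem 7.2]. The $R$-invariant sets are independent of $\mathcal X$, because $S$ is ergodic. So (7) shows that $R$ is ergodic.

**Proof of (ii).** Let $\mathcal A\supset\mathcal X$. Then $\lambda_{\mathcal A}$ projects to $\theta_1$. By ergodicity, its restriction to the diagonal of $Z^2$ is $c\Delta$, where $\Delta$ is the diagonal joining and $c\in[0,1]$. If $c<1$, apply Proposition 4 to $(\lambda_{\mathcal A}-c\Delta)/(1-c)$. In all cases we get
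$$\Pi_{\mathcal A}=c\,\mathrm{Id}+(1-c)E.$$
This is a projection only for $c=0$ or $c=1$. ∎

**Proof of (i).** Let $\lambda_j$ be the image of $\lambda_{\mathcal X}=\theta_1\otimes\nu^2$ under
$$(z,z')\mapsto(R^{n_i(j)}z,R^{n_i(j)}z')_{i\le k}.$$
Any limit point $\lambda$ is a $2k$-fold self-joining of $R$. It projects to $\theta_k$, since $n(j)$ is mixing for $S$.

Under $\lambda$, each of the $k$ pairs has law $\lambda_{\mathcal X}$, so its two points are almost surely distinct. Points from different pairs almost surely have distinct base coordinates. Proposition 4 gives $\lambda=\lambda_{\mathcal X}^{\otimes k}$. Thus, for bounded real $F_i,F_i'$,
$$\int E\Big(\prod_iF_i\circ R^{n_i(j)}\Big)\,E\Big(\prod_iF'_i\circ R^{n_i(j)}\Big)\,d\mu\ \to\ \prod_i\int EF_i\cdot EF_i'\,d\mu .$$
Taking $F_i'=1$ shows that $n(j)$ is mixing for $R$. The three choices $(F_i,F_i)$, $(F_i,EF_i)$ and $(EF_i,EF_i)$ give the same limit. Expanding the square of the norm therefore proves (1). ∎

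**End of the proof of Theorem A.** Suppose $S$ is $k$-fold mixing and $R$ satisfies Theorem C. It suffices to show that the set of standard joinings is closed.

Let $\lambda_j=\lambda^R_{p_j,\vartheta_j}$ converge, and write $d_i(j)$ for the offsets of $p_j$. Pass to a subsequence on which the partition is constant, and each difference $d_i(j)-d_{i'}(j)$ within a class is constant or tends to $\pm\infty$.

Split each class into maximal subclasses within which the differences are constant. Let $I'$ be the set of least elements of the subclasses. For $i$ in the subclass of $s\in I'$, put $d_i'=d_i(j)-d_s(j)$. This defines a pattern $p'$.

Given $F=\bigotimes F_i$, let $H_s$ be the product of the functions $F_i\circ R^{d_i'}$ over the subclass of $s$. Apply (1) within each original class. Since the marginals of $\vartheta_j$ are $\mu$, we get
$$\lambda_j(F)=\int\prod_{t\in I}E\Big(\prod_{s\in I',\,s^*=t}H_s\circ R^{d_s(j)}\Big)(x_t)\,d\vartheta_j=\int\prod_{s\in I'}(EH_s)(S^{d_s(j)}x_{s^*})\,d\vartheta_j+o(1).$$
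The last integral is $\lambda^R_{p',\vartheta_j'}(F)$, where $\vartheta'_j$ is the law of $(S^{d_s(j)}x_{s^*})_{s\in I'}$. Along a further subsequence, $\vartheta_j'$ converges to a joining $\vartheta'$. Hence $\lim\lambda_j=\lambda^R_{p',\vartheta'}$. ∎

## 6. Proof of Corollary B, and sharpness

Take $R$ satisfying Theorems A and C and statement (7). Let $U$ be its Koopman operator.

**(a)** For $a=(r,s)$, the standard joinings are exactly the measures $\theta\otimes\nu^2$. They form a closed convex set, so there are no other joinings. Under such a measure, $y_2$ is independent of $z_1$. It is therefore not the graph of a factor map. Now take $(r,s)=(1,-1)$.

For (b) and (c), identify self-joinings of order two with Markov operators commuting with $U$. Let $\mathcal W$ be the weak operator closure of $\{U^n\}$. The lifts $\theta\otimes\nu^2$ give a compact convex set $\mathcal K$ of operators satisfying $Q=EQE$. By Theorem A, every Markov operator commuting with $U$ has the form
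$$t\int_{\mathcal W}P\,d\kappa(P)+(1-t)Q,\tag{8}$$
where $t\in[0,1]$, $Q\in\mathcal K$, and $\kappa$ is a probability measure. Ergodic self-joinings lie in $\mathcal W\cup\mathcal K$.

**(b)** Let $T$ commute with $R$. Its graph joining is ergodic and is not in $\mathcal K$. Hence $R^{n_j}\to T$ for some sequence $n_j$.

If $T$ is not a power of $R$, we may arrange that $|n_{j+1}-n_j|\to\infty$. Then $R^{n_{j+1}-n_j}\to\mathrm{Id}$, so $S$ is rigid. Finally, a root of $R$ of order at least two commutes with $R$, and cannot be a power of $R$ because $R$ is aperiodic.

**(c)** Let $\mathcal A$ be a proper factor not contained in $\mathcal X$. Write $\Pi_{\mathcal A}$ in the form (8). Some $f\in L^2(\mathcal A)$ satisfies $\|Ef\|<\|f\|$. Since
$$\|f\|=\|\Pi_{\mathcal A}f\|\le t\|f\|+(1-t)\|Ef\|,$$
we must have $t=1$.

All $P\in\mathcal W$ are contractions. By strict convexity and separability, $\kappa$-almost every $P$ fixes $L^2(\mathcal A)$ pointwise. Since $\mathcal A$ is proper, some such $P$ differs from $\mathrm{Id}$. So there are $n_j\ne0$ with $U^{n_j}f\to f$ weakly, hence in norm, for all $f\in L^2(\mathcal A)$. If $(n_j)$ is bounded, some nonzero power of $R$ acts trivially on $\mathcal A$. In either case $\mathcal A$ is rigid.

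Since $t=1$, the projection $\Pi_{\mathcal A}$ commutes with $E$. Thus $\Pi_{\mathcal A}E$ is the conditional expectation onto $\mathcal A\cap\mathcal X$. If $S$ is mildly mixing, this rigid factor of $S$ is trivial. If $S$ is prime, it is also trivial, because Theorem C(ii) excludes $\mathcal A\supset\mathcal X$. In both cases $\mathcal A$ is independent of $\mathcal X$, which contradicts (7). ∎

**Sharpness.** Suppose $h(S)>0$, and let $R\in\mathrm{Ext}(S)$ be ergodic. Austin's weak Pinsker theorem [1] says that every ergodic automorphism is the product of a Bernoulli shift and a system of arbitrarily small entropy. Splitting the Bernoulli factor by Ornstein's theorem, we get $R\cong B_1\times B_2\times T$ with $B_1,B_2$ nontrivial Bernoulli shifts.

The factors $B_1\times T$ and $B_2\times T$ are proper and not rigid. They generate the full $\sigma$-algebra, so they cannot both lie in $\mathcal X$. The proof of the first assertion of (c) used only (8). Hence the conclusion of Theorem A fails for $R$, already for $a=(1,1)$.

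## 7. Proof of Theorem D

We construct a base with Lebesgue spectrum whose long orbit segments have few frequencies. These frequencies vary from segment to segment. A small rotation of the fibre then moves all of them into one fixed small set.

Write $\mathbb T=\mathbb R/\mathbb Z$ and $e(t)=e^{2\pi it}$. We use two standard facts about spectral measures of a unitary operator. For each Borel set $A$, the map $f\mapsto\sigma_f(A)^{1/2}$ is a seminorm bounded by $\|f\|$. In total variation,
$$\|\sigma_f-\sigma_g\|\le\|f-g\|\,(\|f\|+\|g\|).\tag{9}$$

### Moving frequencies into a small set

Fix dense open sets $\Gamma_1\supset\Gamma_2\supset\cdots$ in $\mathbb T$ whose Lebesgue measures tend to $0$. The next lemma rests on the classical fact that small sets can contain translates of all finite sets; compare [3].

**Lemma 5.** *For integers $j,M\ge1$ there is a trigonometric polynomial $\tau$, with $|\tau|\le2$ everywhere and $|\tau|\ge1$ off $\Gamma_j$, that has the following property. For any $t_1,\dots,t_{jM}\in\mathbb T$ there is $\omega\in(0,1/j)$ such that*
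$$|\tau(t_s+b\omega)|\le\frac1{jM}\qquad(1\le s\le jM,\ \ b\in\mathbb Z,\ 0<|b|\le j).$$

*Proof.* For a fixed tuple $(t_s)$, the set of $\omega$ for which all $t_s+b\omega$ lie in $\Gamma_j$ is open and dense. Choose such an $\omega$ in $(0,1/j)$. It works throughout a compact neighbourhood of the tuple.

Finitely many of these neighbourhoods cover $\mathbb T^{jM}$. Hence there is one compact set $K\subset\Gamma_j$ such that every tuple has an $\omega\in(0,1/j)$ with all $t_s+b\omega\in K$. Take a continuous function with values in $[0,3/2]$ that equals $0$ on $K$ and $3/2$ off $\Gamma_j$. Let $\tau$ approximate it uniformly within $1/(2jM)$. ∎

For each $j,M$, fix such a polynomial $\tau(t)=\sum_{|n|\le D}\tau_ne(nt)$. Then fix an integer $T(j,M)>2D$ with
$$\frac{4D}{T(j,M)}\Big(M\sum|\tau_n|\Big)^2\le\frac1{j^2}.\tag{10}$$

### The base

Let $S$ be the shift on $X=\mathbb T^{\mathbb Z}$, and let $f_1,f_2,\dots$ enumerate the characters of $X$. Let $\mathcal P_M$ be the set of sequences
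$$q(n)=\sum_{s=1}^Mc_se(nt_s),\qquad|c_s|\le1,\quad t_s\in\mathbb T.$$
It is invariant under translation of $n$. Let $\Omega(j,M,T)$ be the set of $x\in X$ such that, for each $i\le j$, some $q\in\mathcal P_M$ satisfies
$$\frac1T\sum_{n=0}^{T-1}|f_i(S^nx)-q(n)|^2<\frac1j.\tag{11}$$
This set is open.

**Proposition 6.** *There are integers $M_j$ and a shift-invariant probability measure $\mu$ with countable Lebesgue spectrum such that, for every $j$,*
$$\mu(\Omega_j)>1-1/j,\qquad\text{where }\ \Omega_j=\Omega\big(j,M_j,T(j,M_j)\big).$$

*Proof.* For an invariant measure $\mu$, let $\sigma_i(\mu)$ be the spectral measure of $f_i-\mu(f_i)$. Call $\mu$ *admissible* if the coordinates are uniform and pairwise independent, and all $\sigma_i(\mu)$ are absolutely continuous. Haar measure is admissible.

*Step 1: a new admissible measure.* Let $\mu$ be admissible and let $L,N\ge2$. Choose a Borel map $\psi:\mathbb T\to\mathbb T^L$, independent of $N$, that carries Lebesgue measure to the $\mu$-law of $(x_0,\dots,x_{L-1})$.

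A *run* consists of the $N$ *blocks*
$$\psi(u),\ \psi(u+v),\ \dots,\ \psi(u+(N-1)v),$$
followed with probability $1/2$ by one extra uniform letter. Here $u,v$ are uniform on $\mathbb T$, and all random choices are independent. Let $\mu_{L,N}$ be the stationary law of a two-sided concatenation of independent runs. For computations, we also retain the parameters $u,v$ of each run and the *marking*, which records where the runs start.

For $s\ne s'$, the pair $(u+sv,u+s'v)$ is uniform on $\mathbb T^2$. So, given the marking, the blocks and extra letters are pairwise independent, and each block has the $\mu$-law of a word of length $L$. In particular, the coordinates remain uniform and pairwise independent.

The time elapsed since the start of the current run is a finite irreducible Markov chain. It is aperiodic because the run lengths $NL$ and $NL+1$ are coprime. Given the marking, different runs are independent. Thus, for large $n$, the covariance of $f_i$ and $f_i\circ S^n$ equals that of their conditional expectations given the marking. These are functions of finitely many states of the chain, so the covariance decays exponentially. Hence $\mu_{L,N}$ is admissible.

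*Step 2: for each $i$, as $L\to\infty$, uniformly in $N$,*
$$\mu_{L,N}(f_i)\to\mu(f_i),\qquad\|\sigma_i(\mu_{L,N})-\sigma_i(\mu)\|\to0.\tag{12}$$

Suppose $f_i$ depends on an interval of $w$ coordinates containing $0$. Let $\chi$ be the indicator that this interval lies within a single block. With $L'=L-w+1$,
$$\mathbb E\chi=\frac{NL'}{NL+1/2}\ge1-\frac wL.$$
Put $g=f_i-\mu(f_i)$. Then $\mathbb E(\chi g)=0$ and $\|g-\chi g\|_2^2\le4w/L$. This proves the first limit. It also shows that $f_i-\mu_{L,N}(f_i)$ is within $2\sqrt{w/L}$ of $\chi g$ in $L^2$.

By pairwise independence, distinct blocks contribute zero to the correlations of $\chi g$. Counting pairs of positions within one block gives
$$\widehat{\sigma_{\chi g}}(n)=\mathbb E\chi\cdot\Big(1-\frac{|n|}{L'}\Big)_+\widehat{\sigma_i(\mu)}(n).$$
Thus $\sigma_{\chi g}$ is $\mathbb E\chi$ times a Fejér mean of the absolutely continuous measure $\sigma_i(\mu)$. Fejér's theorem in $L^1$, together with (9), proves the second limit.

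*Step 3: given $j$, for every large $L$ there is $M$ such that, for every $T$,*
$$\mu_{L,N}\big(\Omega(j,M,T)\big)>1-1/j\quad\text{for all large }N.\tag{13}$$

Fix $i\le j$. At position $n=sL+r$ of a run, where $0\le s<N$ and $0\le r<L$, the value of $\chi f_i$ is $\phi_r(u+sv)$. Here $|\phi_r|\le1$, and $\phi_r$ does not depend on $N$.

Replace each $\phi_r$ by a Fejér mean $\tilde\phi_r$ with $\|\phi_r-\tilde\phi_r\|_2^2\le1/L$. Use one degree bound $K$ for all $r$ and all $i\le j$. Assigning the value $0$ at extra letters, we obtain a function $\tilde f_i$ with
$$\|f_i-\tilde f_i\|_2\le(\sqrt w+1)/\sqrt L.$$

Represent $v$ in $[0,1)$ and put $t_{b,l}=(bv+l)/L$. For $n=sL+r$,
$$\tilde\phi_r(u+sv)=\sum_{|b|\le K}\sum_{l=0}^{L-1}\Big[\frac1L\sum_{r'=0}^{L-1}\widehat{\tilde\phi_{r'}}(b)\,e(bu-r't_{b,l})\Big]e(nt_{b,l}),$$
since summation over $l$ selects $r'=r$. The bracketed coefficients have modulus at most $1$. So, along the blocks of one run, $\tilde f_i$ follows a sequence in $\mathcal P_M$, where $M=(2K+1)L$.

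By stationarity and Markov's inequality, for every $T$,
$$\mathbb P\Big(\frac1T\sum_{n=0}^{T-1}|f_i-\tilde f_i|^2\circ S^n\ge\frac1j\ \text{ for some }i\le j\Big)\le j\sum_{i\le j}\|f_i-\tilde f_i\|_2^2 .$$
For large $L$ this is less than $1/(2j)$. As $N\to\infty$, the probability that $[0,T)$ lies within the blocks of one run tends to $1$. This proves (13).

*Step 4: the limit.* Let $\mu_0$ be Haar measure, and let $\mathcal C_0$ be the set of all invariant probability measures. Suppose we have an admissible $\mu_{j-1}$ and a closed weak\* neighbourhood $\mathcal C_{j-1}$ of it. We put $\mu_j=(\mu_{j-1})_{L,N}$, choosing the parameters in the following order.

1. Choose $L$ large enough for Step 3. By (12), we may also require that for every $N$ the measure $\mu_j$ lies in the interior of $\mathcal C_{j-1}$ and
$$|\mu_j(f_i)-\mu_{j-1}(f_i)|+\|\sigma_i(\mu_j)-\sigma_i(\mu_{j-1})\|<2^{-j}\qquad(i\le j).$$
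2. Let $M_j$ be the integer $M$ given by Step 3.
3. Choose $N$ so that $\mu_j(\Omega_j)>1-1/j$.

Since $\Omega_j$ is open, the last inequality holds throughout a closed neighbourhood $\mathcal C_j\subset\mathcal C_{j-1}$ of $\mu_j$.

The measures $\mu_j$ converge to some $\mu\in\bigcap\mathcal C_j$. Its coordinates are uniform and pairwise independent. For each $i$, the measures $\sigma_i(\mu_j)$ converge in total variation, and their Fourier coefficients converge to those of $\sigma_i(\mu)$. So $\mu$ is admissible, and the spectrum on $L^2_0(\mu)$ is absolutely continuous.

The functions $e(bx_n)$, with $b\ne0$ and $n\in\mathbb Z$, are orthonormal. They give infinitely many orthogonal cyclic subspaces with Lebesgue spectral measure. Hence the spectrum is countable Lebesgue. ∎

### The extensions

Take $\mu$ from Proposition 6. It is nonatomic and ergodic. Identify $Y$ with $\mathbb T$, and put $H=L^2(Z)\ominus L^2(X)$. Write $\sigma_{F,R}$ for the spectral measure of $F$ under $R$.

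Fix $j$. Let $M=M_j$, and let $\tau$, $D$ and $T=T(j,M)$ be as above. By the strong Rokhlin lemma, there is a tower of height $T$ and measure greater than $1-2/j$ whose base $B$ lies in $\Omega_j$.

For $x\in B$ and $i\le j$, choose $q_{i,x}\in\mathcal P_M$ satisfying (11). Let $\omega(x)$ be given by Lemma 5 for the $jM$ frequencies of these sequences. Since (11) is strict, the parameters can be taken from a countable dense set, so all these choices can be made measurably. Define
$$R_j(S^nx,y)=(S^{n+1}x,\ y+\omega(x))\qquad(x\in B,\ 0\le n<T),$$
and let $R_j=R_0$ elsewhere. Since $0<\omega(x)<1/j$, we have $R_j\to R_0$. Let $U_j$ be the Koopman operator of $R_j$.

Let $F(x,y)=f_i(x)e(by)$ with $b\ne0$, and let $j\ge\max(i,|b|)$. Put $F_j(S^nx,y)=q_{i,x}(n)e(by)$ over the tower, and $F_j=0$ elsewhere. By (11), $\|F-F_j\|_2^2\le3/j$.

Write $q_{i,x}(n)=\sum_sc_se(nt_s)$. For $x\in B$ and $D\le n<T-D$,
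$$\tau(U_j)F_j(S^nx,y)=e(by)\sum_{s=1}^Mc_s\,e(nt_s)\,\tau\big(t_s+b\omega(x)\big).$$
This has modulus at most $1/j$. Away from these levels, $\tau(U_j)F_j$ is supported on a set of measure at most $4D/T$ and is bounded by $M\sum|\tau_n|$. By (10), $\|\tau(U_j)F_j\|_2\le2/j$. Therefore
$$\sigma_{F,R_j}(\mathbb T\setminus\Gamma_j)^{1/2}\le\|\tau(U_j)F\|_2\le\frac2j+2\sqrt{\frac3j}\ \to\ 0.$$

These functions $F$ span a dense subspace of $H$. By the seminorm property,
$$\sigma_{F,R_j}(\mathbb T\setminus\Gamma_j)\to0\qquad\text{for every }F\in H.\tag{14}$$

Finally, consider the sets
$$\{R\in\mathrm{Ext}(S):\sigma_{F,R}(\mathbb T\setminus\Gamma_l)<\eta\},\qquad F\in H,\ l\ge1,\ \eta>0.$$
They are open, because $\sigma_{F,R}$ depends weak\* continuously on $R$ and $\mathbb T\setminus\Gamma_l$ is closed. Conjugation by $\mathcal G$ permutes them, because $\mathcal G$ preserves $H$. By (14), each has $R_0$ in its closure. So each is dense, by Lemma 1.

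Intersect these sets over a countable dense subset of $H$, all $l$, and all $\eta=1/n$. For $R$ in the resulting comeager set, every spectral measure of $H$ is concentrated on the Lebesgue null set $\bigcap_l\Gamma_l$. This proves Theorem D. ∎
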